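\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Periodic Knots, Colorings and Correction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jabuka and Naik proved that a prime period $q$ of a knot forces the Heegaard Floer correction terms of its cyclic branched covers to repeat in blocks of $q$, away from a subgroup determined by the quotient knot. We give a proof that reads this subgroup off a periodic diagram. The transfer argument behind the original proof is replaced by one observation: if the rotation changes a Fox coloring of order prime to $q$ by a constant, then it does not change it at all.

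The same argument sharpens the $q$-primary form of the obstruction. This removes Floer homology from thirteen of the nineteen cases in which it was used to exclude periods $q>3$ for alternating knots with 13 to 15 crossings.
\end{abstract}

\section{Introduction}

\subsection{Background}
Fix a prime $q$. A knot $K\subset S^3$ is \emph{$q$-periodic} if it is preserved by an orientation preserving diffeomorphism $f$ of order $q$ whose fixed set is a circle $B$, the \emph{axis}, that misses $K$. By the solution of the Smith Conjecture \cite{MB}, $f$ is conjugate to a rotation. Hence $S^3/f$ is a $3$-sphere, and it contains the \emph{quotient knot} $\overline K=K/f$. We put $\lambda=|\ell k(K,B)|$.

Let $n$ be a prime power, and let $Y$ and $\overline Y$ be the $n$-fold cyclic covers of $S^3$ branched along $K$ and $\overline K$. Both are rational homology spheres \cite{Gordon}. Let $F:Y\to Y$ be the lift of $f$ that fixes the preimage of $B$ pointwise; it has order $q$. Homology has integer coefficients, $\Z_m$ means $\Z/m\Z$, and $G_p$ is the $p$-primary part of an abelian group $G$.

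Ozsv\'ath and Szab\'o \cite{OS} attach to each spin$^c$-structure $\s$ on $Y$ a rational number $d(Y,\s)$, its \emph{correction term}. The only property we need is that it is an invariant of the oriented diffeomorphism type of the pair $(Y,\s)$.

An affine identification of $Spin^c(Y)$ with $H_1(Y)$ is \emph{$F$-compatible} if it matches $F_*$ with the action of $F$ on spin$^c$-structures. One may take this action to be push-forward or pull-back. In either case
\begin{equation}\label{dinv}
d(Y,F_*s)=d(Y,s)\qquad\text{for all } s\in H_1(Y).
\end{equation}
Such an identification always exists (Remark \ref{compatible}), and we fix one.

\subsection{Results and Examples}
Our purpose is to give a simpler proof of the periodicity obstruction of Jabuka and Naik.

\begin{thm}[{\cite[Theorem 1.8]{JN}}]\label{main}
Let $K$ be $q$-periodic and let $\ell\neq q$ be a prime. There is a subgroup $H\subset H_1(Y)_\ell$, isomorphic to $H_1(\overline Y)_\ell$, with the following properties.
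\begin{itemize}
\item[(i)] Every value of $d(Y,\cdot)$ on $H_1(Y)_\ell-H$ is taken on that set a number of times divisible by $q$.
\item[(ii)] Let $n_1,\dots,n_k$ be the multiplicities of the distinct values of $d(Y,\cdot)$ on $H_1(Y)_\ell$, and let $m_i\in\{0,\dots,q-1\}$ be the residue of $n_i$ modulo $q$. Then
$$m_1+\dots+m_k\le |H|.$$
\end{itemize}
\end{thm}

The case $H_1(\overline Y)_\ell=0$ is \cite[Theorem 1.6]{JN}.

The subgroup $H$ is the fixed set of $F_*$ on $H_1(Y)_\ell$. Given \eqref{dinv}, parts (i) and (ii) are a count of orbits, which we carry out as in \cite{JN}. The substance of the theorem is the isomorphism $H\cong H_1(\overline Y)_\ell$. Jabuka and Naik quote it from Naik \cite[Proposition 2.5]{Naik}, as does the later paper \cite{BGKM}. Its proof identifies $Y/F$ with $\overline Y$, views $Y\to\overline Y$ as a second branched covering, and applies the transfer of this non-free action \cite[III.2]{Bredon}.

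We use neither a map from $Y$ to $\overline Y$ nor a transfer. The group $H_1(Y)$ consists of the colorings of a periodic diagram modulo constants, and $F$ rotates the colorings. If one rotation adds a constant $a$ to a coloring, then $q$ rotations add $qa$, so $qa=0$. For a class of $\ell$-power order this forces $a=0$. The coloring is then symmetric, so it is a coloring of the quotient diagram. The details need only the Wirtinger presentation and Poincar\'e duality.

The constant $a$ also controls the prime $q$, which required a separate transfer argument in \cite{JN}.

\begin{thm}\label{qpart}
Let $K$ be $q$-periodic and let $H$ be the fixed set of $F_*$ on $H_1(Y)_q$. Let $r$ be the least number of generators of $H$, and put $c=\gcd(n,\lambda)$. Then
$$|H|\le q^{\min(r,\,c-1)}\cdot|H_1(\overline Y)_q|,$$
and parts (i) and (ii) of Theorem \ref{main} hold for this $H$ with $q$ in place of $\ell$.
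\end{thm}

With the exponent $r$ this is \cite[Theorem 1.11]{JN}, and the case of cyclic $H_1(Y)_q$ gives \cite[Corollary 1.12]{JN}.

\begin{exa}
Let $n=2$ and let $K$ be the trefoil in its $3$-periodic diagram, so that $\lambda=2$ and $\overline K$ is trivial. Color the three arcs by $0,\frac13,\frac23\in\Q/\Z$. The rotation adds $\pm\frac13$ to every color. This coloring therefore represents a fixed class of order $3$, although $H_1(\overline Y)=0$. So the isomorphism $H\cong H_1(\overline Y)_\ell$ can fail for $\ell=q$, and the bound of Theorem \ref{qpart} is attained.
\end{exa}

\subsection{Applications to low-crossing knots}
The classification theorems of \cite{JN} are computer applications of the obstruction, and we do not repeat those searches. For alternating knots with 13 to 15 crossings and prime periods $q>3$, correction terms were computed there for nineteen knots. Theorem \ref{qpart} settles thirteen of them from the classical data listed in \cite{JN}.

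\begin{cor}\label{knots}
The knots
$$13a_{2907},\ 13a_{3010},\ 14a_{11685},\ 14a_{14294},\ 15a_{23599},\ 15a_{23902}$$
do not have period $5$, and the knots
$$14a_{3023},\ 14a_{6681},\ 14a_{7378},\ 14a_{12332},\ 14a_{12702},\ 14a_{15044},\ 15a_{23046}$$
do not have period $7$.
\end{cor}

Boyle \cite{Boyle} and Costa and Quach Hongler \cite{CQ} have since shown, by the flyping theorem, that an odd prime period of a prime alternating knot is visible in a reduced alternating diagram. We make no use of their result.

\subsection{Concluding Remarks}
The tools below are old. Colorings are due to Fox \cite{Fox}. Their description of branched covers, Lemma \ref{col}, is classical, and the circle-valued form used here follows Silver and Williams \cite[Section 2]{SW}. We prove it in order to keep track of $F$. Symmetric presentations of the knot group appear in Murasugi's work \cite{Murasugi}.

The closest precedents for our argument are Niebrzydowski \cite{Nie}, who separates the quandle colorings of a periodic diagram into symmetric ones and free orbits, and Hillman, Livingston and Naik \cite{HLN}, who let the period act on representations. The step we add is to apply this to colorings modulo constants, which is what yields Naik's isomorphism. The factor $q^{c-1}$ in Theorem \ref{qpart} is familiar from the genus theory of branched covers; see Morishita \cite{Morishita} and Ueki \cite{Ueki}.

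\medskip
\noindent\textbf{Organization.} Section \ref{periodicity} describes colorings and proves Theorems \ref{main} and \ref{qpart}. Section \ref{calculations}, on which nothing else depends, proves Corollary \ref{knots}.

\section{Knot periodicity}\label{periodicity}

\subsection{Background on diagrams and colorings}

\subsubsection{The periodic diagram}
Write $S^3=(\mathbb C\times\mathbb R)\cup\{\infty\}$, with $f$ a rotation about the vertical axis $B$. The quotient map is $(z,h)\mapsto(z^q,h)$. Perturb $\overline K$ so that its projection to $\mathbb C$ is a diagram $\overline D$, and lift the perturbation. Then $K$ projects to an $f$-invariant diagram $D$. Orient $K$; since $f$ has no fixed point on $K$, it preserves this orientation. The arcs and crossings of $\overline D$ are the $f$-orbits of those of $D$.

We take $\infty\in B$ as base point. The Wirtinger loop $\mu_\alpha$ of an arc $\alpha$ descends vertically from $\infty$, circles $\alpha$ once positively, and returns. These loops generate $\pi_1(S^3-K)$, with one defining relation
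\begin{equation}\label{wirtinger}
\mu_\gamma\mu_\beta=\mu_\beta\mu_\alpha
\end{equation}
for each crossing. Here $\beta$ is the over-arc, and the under-arcs $\alpha,\gamma$ are told apart by the side of $\beta$ on which they lie.

Label the points of $Y$ over $\infty$ as $b_j$, $j\in\Z_n$, so that each $\mu_\alpha$ lifts to paths $\alpha_j$ from $b_j$ to $b_{j+1}$. The rotation takes $\mu_\alpha$ to $\mu_{f\alpha}$, and $F$ fixes every $b_j$. Hence, up to homotopy relative to endpoints,
\begin{equation}\label{Fedges}
F(\alpha_j)=(f\alpha)_j .
\end{equation}

\subsubsection{Colorings}
Let $A$ be the group of sequences $a=(a_j)_{j\in\Z_n}$ in $\Q/\Z$ with $\sum_j a_j=0$, and let $t$ be the shift, $(ta)_j=a_{j+1}$. A \emph{coloring} of $D$ is a function $x$ from its arcs to $A$ such that
\begin{equation}\label{rule}
x(\gamma)+t\,x(\beta)=x(\beta)+t\,x(\alpha)
\end{equation}
at each crossing. Colorings form a group $\Col(D)$, and we identify $A$ with the subgroup of constant colorings. For $n=2$ we have $A\cong\Q/\Z$ and $t=-1$, so \eqref{rule} is Fox's rule $x(\alpha)+x(\gamma)=2x(\beta)$.

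\begin{lem}\label{col}
There are isomorphisms $H_1(Y)\cong H^1(Y;\Q/\Z)\cong\Col(D)/A$, and likewise for $\overline Y$ and $\overline D$. Under them, the classes fixed by $F_*$ correspond to the classes $[x]$ for which $x\circ f-x$ is constant.
\end{lem}

\begin{proof}
Take the $n$-fold cyclic cover of the $2$-complex of the presentation \eqref{wirtinger}. It has vertices $b_j$, edges $\alpha_j$, and $2$-cells giving the relations $\gamma_j\beta_{j+1}=\beta_j\alpha_{j+1}$. The loops $\alpha_0\alpha_1\cdots\alpha_{n-1}$ are meridians of the branch curve in $Y$. Attaching disks along them gives a complex with the same fundamental group as $Y$, and therefore the same $H^1$.

A $1$-cochain with values in $\Q/\Z$ assigns a number $x(\alpha)_j$ to each edge $\alpha_j$. It vanishes on the boundaries of the attached disks exactly when every $x(\alpha)$ lies in $A$. It vanishes on the boundaries of the other $2$-cells exactly when \eqref{rule} holds. So the cocycles are the colorings. The coboundary of a $0$-cochain $b_j\mapsto u_j$ is the constant coloring $a_j=u_{j+1}-u_j$, and every $a\in A$ has this form. Thus $H^1(Y;\Q/\Z)\cong\Col(D)/A$, and \eqref{Fedges} gives $F^*[x]=[x\circ f]$.

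Since $Y$ is a rational homology sphere, Poincar\'e duality and the Bockstein give $H_1(Y)\cong H^2(Y;\Z)\cong H^1(Y;\Q/\Z)$. As $F$ preserves orientation, these isomorphisms carry $F_*^{-1}$ to $F^*$, so they match the fixed subgroups. The isomorphisms for $\overline Y$ are obtained in the same way.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{qpart}}
By Lemma \ref{col}, there is a homomorphism
$$\sigma:\Fix(F_*)\longrightarrow A,\qquad \sigma[x]=x\circ f-x .$$
It is well defined because $f$ does not change constant colorings. It has two properties:
\begin{equation}\label{key}
q\,\sigma=0\qquad\text{and}\qquad \ker\sigma\cong H_1(\overline Y).
\end{equation}
For the first, iterate $x\circ f=x+\sigma[x]$ to get $x=x\circ f^q=x+q\,\sigma[x]$. For the second, $\sigma[x]=0$ says that $x$ is constant on $f$-orbits of arcs. Such colorings are exactly the colorings of $\overline D$, so $\ker\sigma=\Col(\overline D)/A\cong H_1(\overline Y)$.

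\subsubsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $H=\Fix(F_*)_\ell$. Every element of $\sigma(H)$ is killed both by $q$ and by a power of $\ell$, so $\sigma(H)=0$. Therefore $H=(\ker\sigma)_\ell\cong H_1(\overline Y)_\ell$.

Since $q$ is prime, $H_1(Y)_\ell-H$ is a union of $F_*$-orbits of size $q$. By \eqref{dinv}, $d(Y,\cdot)$ is constant on each orbit, which proves (i). Suppose the $i$-th value of $d(Y,\cdot)$ is taken $h_i$ times on $H$. By (i), $h_i\equiv n_i\pmod q$, so $m_i\le h_i$. Summing over $i$ proves (ii). \hfill$\Box$

\subsubsection{Proof of Theorem \ref{qpart}}
The orbit count of Section \ref{proofmain} applies without change to $H=\Fix(F_*)_q$. By \eqref{key},
$$|H|=|\sigma(H)|\cdot|H_1(\overline Y)_q|.$$
The group $\sigma(H)$ has $r$ generators and is killed by $q$, so $|\sigma(H)|\le q^r$. It remains to show that $|\sigma(H)|\le q^{c-1}$.

Let $a=\sigma[x]$ and write $a_j=u_{j+1}-u_j$. With a suitable orientation, the axis $B$ is a loop at $\infty$ whose lift from $b_j$ ends at $b_{j+\lambda}$. Since $F$ fixes this path pointwise, the cocycles $x\circ f$ and $x$ take the same value on it. Their difference is the coboundary of $u$, so $u_{j+\lambda}=u_j$. Thus $u$ and $a$ have period $c=\gcd(n,\lambda)$, and $a_0+\dots+a_{c-1}=0$. So $a$ is determined by $c-1$ of its entries, each of which lies in $\frac1q\Z/\Z$. \hfill$\Box$

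\begin{rem}\label{compatible}
In \cite[Remark 1.5]{JN}, an $F$-compatible identification is obtained by assuming $H_1(Y)_2=0$. Colorings show that this assumption is unnecessary; compare the canonical spin structure of \cite[Lemma 2.1]{GRS}.

The deck transformation $\tau$ with $\tau(b_j)=b_{j+1}$ acts by $\tau^*[x]=[tx]$. Rule \eqref{rule} can be written as $x(\gamma)-x(\alpha)=(1-t)\big(x(\beta)-x(\alpha)\big)$. So if $(1-t)x$ is constant, then $x$ agrees on consecutive arcs and is itself constant. Hence $\tau^*-1$ is injective, and so bijective, on the finite group $H^2(Y;\Z)$. It follows that $\tau$ fixes exactly one point $\s_0$ of the affine space $Spin^c(Y)$.

The maps $F\tau$ and $\tau F$ are lifts of $f$ that agree at $b_0$, so they are equal. Therefore $F$ also fixes $\s_0$, and $s\mapsto\s_0+PD(s)$ is $F$-compatible.
\end{rem}

\section{Calculations for low-crossing knots}\label{calculations}
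Here $n=2$, so that $|H_1(\overline Y)|=|\Delta_{\overline K}(-1)|$, and $c$ is $1$ or $2$ according as $\lambda$ is odd or even.

\begin{lem}\label{groups}
Let $q$ be an odd prime and let $M$ be $\Z_{q^3}$ or $\Z_q\oplus\Z_{q^3}$. An automorphism $\phi$ of $M$ with $\phi^q=1$ fixes at least $q^2$ elements.
\end{lem}

\begin{proof}
The units of $\Z_{q^3}$ form a cyclic group, whose subgroup of order $q$ consists of the units congruent to $1$ modulo $q^2$. So in the first case $\phi$ fixes $qM$, which has order $q^2$.

In the second case put $T=\phi-1$. On an invariant subgroup of order $q^2$, the map $\phi$ fixes a subgroup of order $q$ and acts trivially on the quotient, so $T^2=0$ there. This applies to $qM$ and to $\{m\in M: qm=0\}$, whose sum has order $q^3$. Hence $|\ker T|^2\ge|\ker T^2|\ge q^3$, and $|\ker T|\ge q^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{knots}]
Murasugi's conditions \cite{Murasugi} say that $\Delta_{\overline K}$ divides $\Delta_K$ and that, up to units,
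$$\Delta_K\equiv\Delta_{\overline K}^{\,q}\,(1+t+\dots+t^{\lambda-1})^{q-1}\pmod q .$$
For each of our knots they determine $\Delta_{\overline K}$ and $\lambda$. These values and the groups $H_1(Y)$ are taken from \cite[Sections 3.3--3.5]{JN}.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
Knots & $q$ & $H_1(Y)$ & $\Delta_{\overline K}$ & $\lambda$\\ \hline\hline
$13a_{2907}$, $14a_{11685}$ & $5$ & $\Z_{125}$ & $1$ & $2$\\ \hline
$13a_{3010}$ & $5$ & $\Z_{125}$ & $1-3t+t^2$ & $1$\\ \hline
$14a_{14294}$ & $5$ & $\Z_5\oplus\Z_{125}$ & $1$ & $2$\\ \hline
$15a_{23599}$, $15a_{23902}$ & $5$ & $\Z_5\oplus\Z_{125}$ & $1-3t+t^2$ & $1$\\ \hline
the seven knots listed for period $7$ & $7$ & $\Z_{343}$ & $1$ & $2$\\ \hline
\end{tabular}
\end{center}

In every row $q^{c-1}|H_1(\overline Y)_q|=q$. If the knot were $q$-periodic, Theorem \ref{qpart} would show that $F_*$ fixes at most $q$ elements of $H_1(Y)$, contradicting Lemma \ref{groups}.
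\end{proof}

In the first and last rows the exponent $r$ of \cite{JN} would give the same bound. The three middle rows use the exponent $c-1$.

\end{document}
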